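\documentclass[11pt]{article}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem 1.1}
\newtheorem*{thmB}{Theorem 1.2}
\newtheorem*{thmC}{Theorem 1.3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{\textbf{A short proof of the disk limit and Gaussian fluctuations for random growth under capacity rescaling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liddle and Turner proved that, for $0<\alpha<2$, a strongly regularised Hastings-Levitov cluster HL$(\alpha)$ converges to a disk when it is rescaled by its capacity, and that its fluctuations converge to a Gaussian holomorphic field. We give a short and self-contained proof of both results. We follow a single point through the particle maps, starting from the newest particle. After rescaling, its orbit is a martingale with bounded increments, each of which involves only one particle map. The Azuma-Hoeffding inequality then gives the disk limit, with a Gaussian tail bound, and one second moment estimate reduces the fluctuations to the classical central limit theorem for independent random variables.
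\end{abstract}

\tableofcontents

\section{Introduction}
Bacterial colonies and mineral deposits are familiar examples of clusters which grow by the random addition of particles. The classical lattice descriptions are the Eden model \cite{eden} and diffusion limited aggregation \cite{dla}. Hastings and Levitov \cite{HL} proposed a family of off-lattice analogues, HL$(\alpha)$, in which the cluster is encoded by a composition of random conformal maps. For a regularised version of this family, Liddle and Turner \cite{LT} identified the limiting shape and the fluctuations of the cluster as the number of particles tends to infinity. The aim of this paper is to give a simpler proof of their theorems.

\subsection{Outline of the model}
Let $\Delta=\{|z|>1\}$. A particle of capacity $t>0$ is described by a conformal map $F_t$ from $\Delta$ into $\Delta$. As in \cite{LT,NST}, we fix $\tilde\lambda\geq0$ and assume that the particle maps satisfy
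\begin{equation}\label{particle}
F_t(w)=e^tw\exp\left(\frac{2t}{w-1}+\delta_t(w)\right),\qquad
|\delta_t(w)|\leq\frac{\tilde\lambda t^{3/2}|w|}{|w-1|(|w|-1)}.
\end{equation}
Given deterministic capacities $c_k>0$, and independent angles $\theta_k$ which are uniform on $[0,2\pi]$, set
$$f_k(z)=e^{i\theta_k}F_{c_k}(e^{-i\theta_k}z),\qquad \phi_n=f_1\circ\dots\circ f_n,\qquad C_n=c_1+\dots+c_n,$$
with $C_0=0$. The cluster with $n$ particles is the complement of $\phi_n(\Delta)$. We measure how far the rescaled cluster, and a single rescaled particle, are from the unit disk by
$$M_n(z)=e^{-C_n}\phi_n(z)-z,\qquad g_t(w)=e^{-t}F_t(w)-w.$$
By (\ref{particle}) we have $F_t(w)=e^tw+O(1)$ as $w\to\infty$. Hence $g_t$ and $M_n$ belong to the space $\mathcal{H}_0$ of holomorphic functions on $\Delta$ which are bounded near $\infty$.

The capacities used in \cite{LT} are
\begin{equation}\label{star}
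c_k=\frac{c}{1+\alpha c(k-1)},
\end{equation}
where $c>0$ is fixed. When $\alpha>0$, all that we need from this choice is that
\begin{equation}\label{cap}
c_k=\frac{1}{\alpha k}+O(k^{-3/2}).
\end{equation}

\subsection{Previous work}
Much of the literature concerns the small-particle limit $c\to0$. In this regime Norris and Turner \cite{NT} showed that HL$(0)$ converges to a disk, Silvestri \cite{Sil} found its fluctuations, and Norris, Silvestri and Turner \cite{NST} extended both results to a wider family of models. Capacity rescaling with $c$ fixed was studied by Rohde and Zinsmeister \cite{RZ}, and then in \cite{LT}.

The proof in \cite{LT} writes $M_n$ as a sum of martingale differences in the order in which the particles arrive, as in \cite{NST}. The $k$th difference involves the whole cluster map $\phi_{k-1}$. The disk limit is obtained from a distortion theorem, Freedman's inequality and a fine net of points on a circle. It is then used to control $\phi_{k-1}'$, and the argument is run a second time for the error terms. The fluctuations come from a martingale central limit theorem and a bound on the tail of the Laurent series.

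We reveal the angles in the opposite order. This idea is due to others. Silvestri \cite{Sil} uses it to decompose $\log(\phi_n(z)/z)$ for HL$(0)$, and then applies a martingale central limit theorem, with the orbit of $z$ controlled by a high probability event from \cite{NT}. Berger, Procaccia and Turner \cite{BPT} use time reversal and second moment estimates for a stationary model in the half-plane. Our contribution is to observe that, in the present model, the rescaled orbit is itself a martingale with terminal value $z+M_n(z)$, and that its own variance bound is enough to linearise it. Thus no good event and no estimate on the derivative of a cluster map is needed. We also borrow the form of the leading order term (\ref{Y}) from \cite{LT}, the use of circle averages to bound a supremum from \cite{NST}, and a standard tightness argument for random analytic functions (see Shirai \cite{Shi}). No result from these papers is assumed.

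\subsection{Statement of results}
Write $\|G\|_r=\sup_{|z|\geq r}|G(z)|$. Let $\mathcal{H}$ be the space of holomorphic functions on $\Delta$, with the metric
$$\mathbf{d}_{\mathcal{H}}(G,H)=\sum_{m\geq0}2^{-m}\left(1\wedge\|G-H\|_{1+2^{-m}}\right).$$
The three theorems below contain Theorems 1.1, 1.2 and 1.3 of \cite{LT}. The first concerns $\alpha=0$ and is included for completeness.

\begin{theorem}\label{zero}
Suppose that $c_k=c$ for all $k$, where $\tilde\lambda\sqrt c<1$. Then, for every sequence of angles and every $r>1$,
$$\limsup_{n\to\infty}\sup_{|z|>r}|M_n(z)|>\frac c2.$$
\end{theorem}

The main results are the disk limit and the fluctuation theorem.

\begin{theorem}\label{disk}
Let $0<\alpha<2$ and assume (\ref{cap}). For each $r>1$ there is a constant $K$ such that, for all $n\geq1$ and $x>0$,
$$\PP\left(\sqrt n\,\|M_n\|_r>x\right)\leq4e^{-x^2/K}.$$
In particular,
$$\PP\left(\|M_n\|_r>\frac{\log n}{\sqrt n}\ \text{ for infinitely many } n\right)=0.$$
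\end{theorem}

\begin{theorem}\label{clt}
Let $0<\alpha<2$ and assume (\ref{cap}). Then $\sqrt n\,M_n$ converges in distribution on $(\mathcal{H},\mathbf{d}_{\mathcal{H}})$ to
$$\mathcal{F}(z)=\sum_{m=0}^\infty(A_m+iB_m)z^{-m},$$
where $A_0,B_0,A_1,B_1,\dots$ are independent and $A_m,B_m\sim\mathcal{N}\big(0,\frac{2}{\alpha(2m+2-\alpha)}\big)$.
\end{theorem}

These results also cover HL$(\alpha)$ regularised at $\infty$, that is $c_k=c\,\phi_{k-1}'(\infty)^{-\alpha}$, which (\ref{star}) is designed to approximate. We check (\ref{cap}) for this model in Section 3.

\subsection{Outline of the paper}
Section 2 deals with $\alpha=0$ and is not used later. In Section 3 we compute three limits involving the capacities. The martingale is introduced in Section 4, and in Section 5 we deduce Theorem \ref{disk}. In Section 6 we replace the martingale by a sum of independent terms and prove Theorem \ref{clt}.

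\section{The case $\alpha=0$}
The argument here is that of \cite{LT}, evaluated at the single point $\infty$.

\begin{proof}[Proof of Theorem \ref{zero}]
By (\ref{particle}), $|g_c(\infty)-2c|\leq\tilde\lambda c^{3/2}<c$. Letting $z\to\infty$ in the identity
$$M_n(z)=e^{-c}M_{n-1}(f_n(z))+e^{i\theta_n}g_c(e^{-i\theta_n}z)$$
gives $|M_n(\infty)|+|M_{n-1}(\infty)|\geq|g_c(\infty)|>c$. Hence $\limsup_n|M_n(\infty)|\geq|g_c(\infty)|/2>c/2$, and it remains to note that $\sup_{|z|>r}|M_n(z)|\geq|M_n(\infty)|$.
\end{proof}

\section{Regularisation}
From now on $0<\alpha<2$ and (\ref{cap}) holds. We use $K$ for a positive constant which may vary between occurrences. It depends only on $\tilde\lambda$, the sequence $(c_k)$ and a radius $r>1$, and never on $k$, $n$ or $z$. For $0\leq k\leq n$ let
$$q_k=e^{C_k-C_n}\in(0,1].$$
We suppress the dependence on $n$ in this and similar notation.

\begin{lemma}\label{sums}
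For each $p\geq2$, as $n\to\infty$,
$$\textup{(a)}\ \ n\sum_{k=1}^nc_k^2q_k^p\to\frac1{\alpha(p-\alpha)},\qquad
\textup{(b)}\ \ n\sum_{k=1}^nc_k^3q_k^2\to0,\qquad
\textup{(c)}\ \ \sqrt n\max_{1\leq k\leq n}c_kq_k\to0.$$
\end{lemma}
\begin{proof}
The error in (\ref{cap}) is summable, so $e^{C_n}\sim An^{1/\alpha}$ for some $A>0$. Recall that if $\beta>-1$ and $k^{-\beta}a_k\to\ell$, then $n^{-\beta-1}\sum_{k\leq n}a_k\to\ell/(\beta+1)$. Take $\beta=p/\alpha-2$, which exceeds $-1$ because $\alpha<2$, and note that $ne^{-pC_n}\sim A^{-p}n^{-\beta-1}$. The choice $a_k=c_k^2e^{pC_k}$, for which $\ell=A^p/\alpha^2$, gives (a). The choice $p=2$ and $a_k=c_k^3e^{2C_k}$, for which $\ell=0$, gives (b). Finally, (c) follows from
$$c_kq_k\leq Kk^{1/\alpha-1}n^{-1/\alpha}\leq K\max(n^{-1},n^{-1/\alpha}).\qedhere$$
\end{proof}

Condition (\ref{cap}) is clear for the capacities (\ref{star}). For the model regularised at $\infty$ we have $c_{k+1}=c_ke^{-\alpha c_k}$, and therefore
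$$\alpha\leq\frac1{c_{k+1}}-\frac1{c_k}=\frac{e^{\alpha c_k}-1}{c_k}\leq\alpha+Kc_k.$$
The lower bound gives $c_k=O(1/k)$. The two bounds together then give $1/c_k=\alpha k+O(\log k)$, which implies (\ref{cap}).

\section{Pointwise bounds for $0<\alpha<2$}
\subsection{Estimates for one particle}
\begin{lemma}\label{one}
For $|w|\geq r>1$ and $t\in\{c_1,c_2,\dots\}$,
$$|F_t(w)|\geq|w|,\qquad\left|g_t(w)-\frac{2tw}{w-1}\right|\leq Kt^{3/2},\qquad|g_t(w)|\leq Kt.$$
\end{lemma}
\begin{proof}
The first inequality is the Schwarz lemma for $\zeta\mapsto1/F_t(1/\zeta)$. Next, $g_t(w)=w(e^x-1)$ with $x=2t/(w-1)+\delta_t(w)$. The capacities are bounded, so (\ref{particle}) gives $|w\delta_t(w)|\leq Kt^{3/2}$ and $|x|\leq|wx|\leq Kt$. Thus
$$\left|g_t(w)-\frac{2tw}{w-1}\right|\leq|w\delta_t(w)|+|w||x|^2e^{|x|}\leq Kt^{3/2}.$$
The third inequality follows from the second.
\end{proof}

\subsection{The rescaled orbit}
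Fix $n$ and a point $z$ with $|z|\geq r>1$. Define $z_n=z$ and
$$z_k=q_k\,(f_{k+1}\circ\dots\circ f_n)(z),\qquad0\leq k<n,$$
so that $z_0=z+M_n(z)$. For $1\leq k\leq n$ let
$$X_k=z_{k-1}-z_k,\qquad u_k=q_ke^{i\theta_k}.$$
The point $z_k$ is measurable with respect to $\mathcal{G}_k=\sigma(\theta_{k+1},\dots,\theta_n)$, while $u_k$ is independent of $\mathcal{G}_k$. The next lemma shows that $z_n,z_{n-1},\dots,z_0$ is a martingale for the filtration $\mathcal{G}_n\subset\dots\subset\mathcal{G}_0$.

\begin{lemma}\label{mart}
For $1\leq k\leq n$,
$$X_k=u_k\,g_{c_k}(z_k/u_k),\qquad|z_k/u_k|\geq r,\qquad|X_k|\leq Kc_kq_k,\qquad\E(X_k\mid\mathcal{G}_k)=0.$$
\end{lemma}
\begin{proof}
The identity follows from $z_{k-1}=q_{k-1}f_k(z_k/q_k)=e^{-c_k}u_kF_{c_k}(z_k/u_k)$. By Lemma \ref{one}, none of the maps $f_j$ decreases the modulus. Hence $|z_k/u_k|\geq|z|\geq r$, and the same lemma gives the bound on $X_k$. Finally, $g_{c_k}\in\mathcal{H}_0$ has an expansion $\sum_{m\geq0}b_mw^{-m}$, which converges uniformly on $|w|\geq r$. Therefore
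$$X_k=\sum_{m\geq0}b_mz_k^{-m}u_k^{m+1},$$
and each term vanishes on averaging over $\theta_k$.
\end{proof}

We combine this with the Azuma-Hoeffding inequality \cite{Azu,Hoe} in the following form.

\begin{theorem}[Azuma-Hoeffding]\label{azuma}
If $D_1,\dots,D_n$ are real martingale differences and $|D_k|\leq d_k$ for constants $d_k$, then $\E\exp(s\sum_kD_k)\leq\exp(\frac12s^2\sum_kd_k^2)$ for all real $s$.
\end{theorem}

\begin{lemma}\label{point}
For $|z|\geq r$, $0\leq k\leq n$ and $s\geq0$,
$$\E|z_k-z|^2\leq\frac Kn,\qquad\E\,e^{s\sqrt n|M_n(z)|}\leq4e^{Ks^2}.$$
\end{lemma}
\begin{proof}
We have $z_k-z=\sum_{j>k}X_j$, and $\sum_jc_j^2q_j^2\leq K/n$ by Lemma \ref{sums}(a). The first bound follows because martingale differences are orthogonal. For the second, use $|M_n(z)|\leq2\max_{0\leq l\leq3}\operatorname{Re}(i^lM_n(z))$ and apply Theorem \ref{azuma} to each of the four sums $\sum_j\operatorname{Re}(i^lX_j)$, with $2s\sqrt n$ in place of $s$.
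\end{proof}

\section{Uniform convergence for $0<\alpha<2$}
Cauchy's formula bounds the supremum of $M_n$ by an average of its values, so the pointwise estimate transfers directly.

\begin{proof}[Proof of Theorem \ref{disk}]
Let $\rho=(1+r)/2$ and $\kappa=r/(r-\rho)$. Since $M_n\in\mathcal{H}_0$, for $|z|\geq r$ we have
$$M_n(z)=\int_0^{2\pi}\frac{z\,M_n(\rho e^{i\tau})}{z-\rho e^{i\tau}}\,\frac{d\tau}{2\pi},\qquad\text{and so}\qquad\|M_n\|_r\leq\kappa\int_0^{2\pi}|M_n(\rho e^{i\tau})|\,\frac{d\tau}{2\pi}.$$
By Jensen's inequality and Lemma \ref{point} at radius $\rho$, there is a constant $K_1$ such that, for all $s\geq0$,
$$\E\,e^{s\sqrt n\|M_n\|_r}\leq\int_0^{2\pi}\E\,e^{s\kappa\sqrt n|M_n(\rho e^{i\tau})|}\,\frac{d\tau}{2\pi}\leq4e^{K_1s^2}.$$
Markov's inequality with $s=x/(2K_1)$ gives the tail bound with $K=4K_1$. For $x=\log n$ this bound is summable in $n$, and the Borel-Cantelli lemma completes the proof.
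\end{proof}

\section{Fluctuations for $0<\alpha<2$}
\subsection{Reduction to independent terms}
The increment $X_k$ depends on the angles other than $\theta_k$ only through $z_k$, which we know to be close to $z$. This leads us to define
\begin{equation}\label{Y}
Y_k(z)=\frac{2c_ku_kz}{z-u_k}=2c_k\sum_{m\geq0}u_k^{m+1}z^{-m},\qquad L_n(z)=\sum_{k=1}^nY_k(z).
\end{equation}
Each $Y_k(z)$ is a function of $\theta_k$ alone, has mean zero, and satisfies $|Y_k(z)|\leq Kc_kq_k$ for $|z|\geq r$.

\begin{lemma}\label{linear}
For each $z\in\Delta$, $\ n\,\E|M_n(z)-L_n(z)|^2\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Take $r=|z|$. By Lemmas \ref{one} and \ref{mart}, $X_k$ is within $Kc_k^{3/2}q_k$ of $2c_ku_kz_k/(z_k-u_k)$. Since $|z_k-u_k|\geq(r-1)q_k$ and $|z-u_k|\geq r-1$,
$$\left|\frac{u_kz_k}{z_k-u_k}-\frac{u_kz}{z-u_k}\right|=\frac{q_k^2\,|z_k-z|}{|z_k-u_k|\,|z-u_k|}\leq\frac{q_k\,|z_k-z|}{(r-1)^2}.$$
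Hence $|X_k-Y_k(z)|\leq Kc_kq_k\left(\sqrt{c_k}+|z_k-z|\right)$. The variables $X_k-Y_k(z)$ are martingale differences for the filtration of Lemma \ref{mart}, so they are orthogonal. By Lemma \ref{point},
$$n\,\E|M_n(z)-L_n(z)|^2\leq Kn\sum_{k=1}^nc_k^2q_k^2\left(c_k+\frac1n\right),$$
which tends to zero by Lemma \ref{sums}(a) and (b).
\end{proof}

\subsection{Finite-dimensional distributions}
We need only the bounded case of the classical central limit theorem \cite[Proposition 2.27]{vdV}.

\begin{theorem}[Lindeberg-Feller]\label{lind}
For each $n$, let $\xi_{1,n},\dots,\xi_{n,n}$ be independent centred random vectors in $\mathbb{R}^d$. Suppose that $|\xi_{k,n}|\leq\epsilon_n$ for constants $\epsilon_n\to0$, and that $\sum_k\operatorname{Cov}(\xi_{k,n})\to\Sigma$. Then $\sum_k\xi_{k,n}\to\mathcal{N}(0,\Sigma)$ in distribution.
\end{theorem}

Note that $\sum_m\E|A_m+iB_m|\,r^{-m}<\infty$ for every $r>1$. Thus $\mathcal{F}$ is a centred Gaussian field which lies in $\mathcal{H}_0$ almost surely.

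\begin{lemma}\label{fdd}
For any $w_1,\dots,w_d\in\Delta$, the vector $(\sqrt n\,M_n(w_j))_{j\leq d}$ converges in distribution to $(\mathcal{F}(w_j))_{j\leq d}$.
\end{lemma}
\begin{proof}
By Lemma \ref{linear} we may replace $M_n$ by $L_n$. For $z,w\in\Delta$, the series in (\ref{Y}) gives $\E\big(L_n(z)L_n(w)\big)=0=\E\big(\mathcal{F}(z)\mathcal{F}(w)\big)$ and
$$n\,\E\big(L_n(z)\overline{L_n(w)}\big)=\sum_{m\geq0}\frac{4n\sum_kc_k^2q_k^{2m+2}}{(z\bar w)^m}\to\sum_{m\geq0}\frac{4}{\alpha(2m+2-\alpha)(z\bar w)^m}=\E\big(\mathcal{F}(z)\overline{\mathcal{F}(w)}\big).$$
Here we used Lemma \ref{sums}(a) and dominated convergence, which applies because $q_k^{2m+2}\leq q_k^2$. These two moments determine all covariances of the real and imaginary parts. The vectors $\xi_{k,n}=(\sqrt n\,Y_k(w_j))_{j\leq d}\in\mathbb{R}^{2d}$ are independent and centred, and their bounds tend to zero uniformly in $k$ by Lemma \ref{sums}(c). The result now follows from Theorem \ref{lind}.
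\end{proof}

\subsection{Convergence in the space of holomorphic functions}
It remains to show tightness, and this is supplied by Theorem \ref{disk}.

\begin{proof}[Proof of Theorem \ref{clt}]
The substitution $z\mapsto1/z$ identifies $(\mathcal{H}_0,\mathbf{d}_{\mathcal{H}})$ with the space of holomorphic functions on the unit disk under locally uniform convergence. This space is complete and separable, and its Borel $\sigma$-algebra is generated by the point evaluations. Given $\epsilon>0$, Theorem \ref{disk} provides constants $R_m$ such that
$$\PP\left(\sqrt n\,\|M_n\|_{1+2^{-m}}>R_m\right)\leq2^{-m-1}\epsilon\qquad\text{for all }m\geq0\text{ and }n\geq1.$$
The set $\{G\in\mathcal{H}_0:\|G\|_{1+2^{-m}}\leq R_m\text{ for all }m\}$ is compact by Montel's theorem, and it contains $\sqrt n\,M_n$ with probability at least $1-\epsilon$. Hence the laws of $\sqrt n\,M_n$ are tight. By Lemma \ref{fdd}, every subsequential limit is the law of $\mathcal{F}$. Prokhorov's theorem therefore gives $\sqrt n\,M_n\to\mathcal{F}$ in distribution on $\mathcal{H}_0$, and so also on $\mathcal{H}$.
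\end{proof}

\begin{thebibliography}{99}

\bibitem{eden}
M. Eden.
\newblock A two-dimensional growth process.
\newblock In {\em Proc. 4th Berkeley Sympos. Math. Statist. and Prob., Vol. IV}, pages 223--239, 1961.

\bibitem{dla}
T. A. Witten and L. M. Sander.
\newblock Diffusion-limited aggregation.
\newblock {\em Phys. Rev. B}, 27:5686--5697, 1983.

\bibitem{HL}
M. B. Hastings and L. S. Levitov.
\newblock Laplacian growth as one-dimensional turbulence.
\newblock {\em Physica D}, 116:244--252, 1998.

\bibitem{LT}
G. Liddle and A. Turner.
\newblock Scaling limits and fluctuations for random growth under capacity rescaling.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 57(2), 2021. arXiv:1907.09321.

\bibitem{NST}
J. Norris, V. Silvestri and A. Turner.
\newblock Scaling limits for planar aggregation with subcritical fluctuations.
\newblock {\em Probab. Theory Related Fields}, 185:185--250, 2023.

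\bibitem{NT}
J. Norris and A. Turner.
\newblock Hastings--Levitov aggregation in the small-particle limit.
\newblock {\em Comm. Math. Phys.}, 316:809--841, 2012.

\bibitem{Sil}
V. Silvestri.
\newblock Fluctuation results for Hastings--Levitov planar growth.
\newblock {\em Probab. Theory Related Fields}, 167:417--460, 2017.

\bibitem{RZ}
S. Rohde and M. Zinsmeister.
\newblock Some remarks on Laplacian growth.
\newblock {\em Topology Appl.}, 152:26--43, 2005.

\bibitem{BPT}
N. Berger, E. B. Procaccia and A. Turner.
\newblock Growth of stationary Hastings--Levitov.
\newblock {\em Ann. Appl. Probab.}, 32, 2022. arXiv:2008.05792.

\bibitem{Shi}
T. Shirai.
\newblock Limit theorems for random analytic functions and their zeros.
\newblock {\em RIMS K\^oky\^uroku Bessatsu}, B34:335--359, 2012.

\bibitem{Azu}
K. Azuma.
\newblock Weighted sums of certain dependent random variables.
\newblock {\em T\^ohoku Math. J.}, 19:357--367, 1967.

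\bibitem{Hoe}
W. Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{vdV}
A. W. van der Vaart.
\newblock {\em Asymptotic Statistics}.
\newblock Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
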